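\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\sS{\mathfrak{S}}
\newcommand\XX{\mathfrak{X}}
\newcommand\E{\mathcal{E}}
\newcommand\Ed{\mathcal{E}^{\mathrm{diff}}}
\newcommand\Eb{\mathcal{E}^{\mathrm{bd}}}
\newcommand\dom{\mathcal{D}}
\newcommand\di{\mathcal{D}_{\circ}}
\newcommand\muone{\mu^{[1]}}
\newcommand\Var{\mathrm{Var}}
\newcommand\Ent{\mathrm{Ent}}
\newcommand\PP{\mathsf{P}}
\newcommand\lin[2]{\langle #1,#2\rangle}

\begin{document}
\title{Ergodicity of Dyson's model in infinite dimensions\\ with births and deaths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sine$_\beta$ random point field, which is the equilibrium state of Dyson's model, is number rigid.
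Hence it has no Papangelou intensity, and the usual construction of reversible birth-and-death dynamics does not apply to it.
We prove that such dynamics nevertheless exist, and we find the sharp threshold.
The form under which each particle dies at rate one, with or without Dyson's diffusion, is closable if and only if $\beta\le 2$.
For $\beta\le2$, the associated Markov process relaxes exponentially fast in variance and in entropy, and all its births occur on a predictable set of times of Lebesgue measure zero.
We also construct such a process for the Ginibre random point field.
For the sine kernel, this answers two questions of Lytvynov and Ohlerich on Glauber dynamics.
\end{abstract}

\section{Introduction}\label{s:1}

Let $\beta>0$. Dyson's model in infinite dimensions is the infinite-dimensional stochastic differential equation
\begin{align}\label{:10a}
dX_t^i=dB_t^i+\frac\beta2\lim_{R\to\infty}\sum_{j\ne i,\ |X_t^i-X_t^j|<R}\frac{dt}{X_t^i-X_t^j}\qquad(i\in\mathbb Z);
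\end{align}
see \cite{Spo87,o.rm,tsai}. Its equilibrium state is the sine$_\beta$ random point field $\mu$ \cite{ks,v-v}, which we normalize to have intensity one. For $\beta=2$, $\mu$ is determinantal with the sine kernel.

Let $\sS$ be the space of locally finite configurations $X=\sum_i\delta_{x_i}$ on $\R$, with the vague topology. We write $\lin\varphi X=\sum_{x\in X}\varphi(x)$. The reduced Campbell measure $\muone$ on $\R\times\sS$ is given by
\begin{align*}
\int F\,d\muone=E_\mu\Big[\sum_{x\in X}F(x,X-\delta_x)\Big].
\end{align*}
Let $\di$ consist of the functions $f(X)=\Phi(\lin{\varphi_1}X,\dots,\lin{\varphi_n}X)$ with $\Phi\in C_b^\infty(\R^n)$ and $\varphi_i\in C_0^\infty(\R)$. For $f\in\di$, we set
\begin{align*}
Df(x,Y)=f(Y+\delta_x)-f(Y),\qquad \nabla f(x,Y)=\partial_xf(Y+\delta_x),
\end{align*}
and introduce the two forms
\begin{align*}
\Ed(f,g)=\frac12\int\nabla f\,\nabla g\,d\muone,\qquad
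\Eb(f,g)=\int Df\,Dg\,d\muone .
\end{align*}

The form $\Ed$ describes the unlabeled dynamics of Eq.\,\eqref{:10a}. For $\beta=2$, H.~Osada and S.~Osada \cite{o-o} derived the ergodicity of these dynamics from tail triviality and number rigidity. The latter property says that the number of particles in a bounded set is a function of the configuration outside it. Suzuki \cite{suz.erg} generalized this implication, and Assiotis and Suzuki \cite{a-s} proved the tail triviality of $\mu$ for every $\beta$. The relaxation is slow: there is no spectral gap for $\beta=2$ \cite{suz.gap}.

For Gibbs measures, a standard way to obtain fast relaxation is to give up the conservation of particles \cite{k-l}. One lets each particle die at rate one and takes the Papangelou intensity as the birth rate. The resulting Glauber dynamics have the form $\Eb$. For determinantal random point fields with kernel $K<1$, they were constructed by Shirai and Yoo \cite{s-y} on the lattice and by Lytvynov and Ohlerich \cite{l-o} in the continuum. The first open problem listed in \cite{l-o} is the construction when $1$ is in the spectrum of $K$, as it is for the sine kernel. The third asks for a spectral gap.

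Number rigidity is the obstacle. It holds for sine$_\beta$ \cite{ghosh,c-n} and for the Ginibre field \cite{g-p}. If we delete one particle, the configuration falls into a set of $\mu$-measure zero. Thus, no birth rate can balance the deaths, and $Df$ involves the values of $f$ on a null set. For this reason, Esaki \cite[Section 3.3]{esaki} suggested that Glauber dynamics cannot exist for fields such as the Ginibre field.

\bigskip

The goal of this paper is to show that rigidity does not prevent births and deaths. For $\sigma\ge0$, we set
\begin{align*}
\E=\sigma\Ed+\Eb .
\end{align*}
The case $\sigma=0$ is the Glauber form, and $\sigma>0$ adds Dyson's diffusion.

\begin{theorem}\label{l:11}
Let $\sigma\ge0$. Then $(\E,\di)$ is closable on $L^2(\sS,\mu)$ if and only if $\beta\le2$.
\end{theorem}

For $\beta\le2$, let $(\E,\dom)$ be the closure and let $T(t)$ be the associated semi-group. We write $\Ent_\mu f=E_\mu[f\log f]-E_\mu[f]\log E_\mu[f]$.

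\begin{theorem}\label{l:12}
Let $0<\beta\le2$ and $\sigma\ge0$.
\\\thetag{1} $\Var_\mu f\le\E(f,f)$ for all $f\in\dom$. Hence, $\Var_\mu(T(t)f)\le e^{-2t}\Var_\mu f$ for all $f\in L^2(\sS,\mu)$. If $\sigma=0$, the spectral gap is exactly one.
\\\thetag{2} $\Ent_\mu(T(t)f)\le e^{-t}\Ent_\mu f$ for all bounded $f\ge0$.
\end{theorem}

The next theorem shows that the dynamics do consist of births and deaths, and explains how they coexist with rigidity.

\begin{theorem}\label{l:13}
Let $0<\beta\le2$ and $\sigma\ge0$. Then $(\E,\dom)$ is a quasi-regular Dirichlet form. Let $(\XX,\PP_\mu)$ be the associated stationary Markov process with c\`adl\`ag paths in $\sS$.
\\\thetag{1} $\PP_\mu$ is mixing, and hence ergodic, under the time shift.
\\\thetag{2} For each Borel function $F\ge0$ on $\sS\times\sS$ vanishing on the diagonal,
\begin{align}\label{:13a}
\mathsf E_\mu\Big[\sum_{0<s\le t}F(\XX_{s-},\XX_s)\Big]
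=t\int\{F(Y+\delta_x,Y)+F(Y,Y+\delta_x)\}\,d\muone .
\end{align}
\thetag{3} There is a Borel set $\sS_0$ with $\mu(\sS_0)=1$ such that, $\PP_\mu$-a.s., every birth time belongs to the Lebesgue null set $\{s\,;\,\XX_{s-}\notin\sS_0\}$.
\end{theorem}

By Eq.\,\eqref{:13a}, each jump is the death or the birth of a single particle, and particles die at rate one. The expected number of births in a set $W$ up to time $t$ is $t|W|$. By \thetag{3}, the compensator of the births is singular in time, so there is no birth rate.

The same phenomenon occurs in the plane, with $\di$ and $\Eb$ defined using $C_0^\infty(\C)$.

\begin{theorem}\label{l:14}
Let $\mu$ be the Ginibre random point field. Then $(\Eb,\di)$ is closable, and the conclusions of Theorems \ref{l:12} and \ref{l:13} hold with $\sigma=0$.
\end{theorem}

Our process is the one given by the closure of $\di$. We do not prove that it is the only Markovian extension, nor that it is the limit of finite systems.

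\medskip

The proofs are organized around the following question. If one particle is deleted, can its position be found from the others? In the circular ensemble, the conditional density of this position is proportional to $|P|^\beta$, where $P$ is the characteristic polynomial of the remaining particles. For $\beta\le2$, including the critical value, we show that this density escapes from every bounded set (Lemma \ref{l:33}). A death can therefore be approximated by a jump to a distant location. Jumps conserve the number of particles and avoid the null set, and this yields closability. For $\beta>2$, we construct functions of bounded energy that detect a vacancy near the origin and tend to zero in $L^2$. Theorem \ref{l:12} follows from the log-concavity of the generating polynomials of the finite ensembles.

Several ingredients come from earlier work. Bufetov \cite{buf} proved that the sine$_2$ process with one particle deleted is still a uniqueness set for the Paley--Wiener space. Bourgade, Sodin, and Zeitouni \cite{bsz} found that the excess of sine$_\beta$ is $\lfloor\sqrt{2/\beta}\rfloor$, which is positive exactly when $\beta\le2$. Lemma \ref{l:33} is an analogue for $|P|^\beta$ that is uniform in the number of particles; we prove it directly. The change of measure in Section \ref{s:3} and the barrier in Section \ref{s:5} are familiar from the theory of log-correlated fields; see \cite{cmn}. The Lorentzian property of $\beta$-ensembles and the associated down-up walk were used by Zhang \cite{zhang} to prove a central limit theorem. The entropy inequality is due to Cryan, Guo, and Mousa \cite{cgm}.

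In Section \ref{s:2}, we collect estimates for the circular ensembles. In Section \ref{s:3}, we study the position of a deleted particle. Theorem \ref{l:11} is proved in Sections \ref{s:4} and \ref{s:5}, and Theorems \ref{l:12}, \ref{l:13}, and \ref{l:14} in Sections \ref{s:6}, \ref{s:7}, and \ref{s:8}, respectively.

\section{Circular ensembles and linear statistics}\label{s:2}

Throughout, $C$ denotes a constant that may depend on $\beta$ and on fixed test functions, but not on $N$ or $R$.

We regard $[-N/2,N/2)$ as a circle and put $\mathsf e(x)=e^{2\pi ix/N}$. Let $\mu_N$ be the law of $N$ points on this circle with density proportional to $\prod_{i<j}|\mathsf e(x_i)-\mathsf e(x_j)|^\beta$. Let $\nu_N$ be the analogous law of $N-1$ points on the same circle. Both converge weakly to $\mu$ \cite{ks,nakano}. For a finite configuration $Y$, we set
\begin{align*}
P_Y(z)=\prod_{y\in Y}(1-z\,\mathsf e(-y)),\qquad
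M_Y(x)=\frac{|P_Y(\mathsf e(x))|^\beta}{Z_N},\qquad Z_N=E_{\nu_N}[|P_Y(1)|^\beta].
\end{align*}
We write $M_Y(A)=\int_AM_Y(x)dx$ and often omit $Y$. Comparing the two densities, we have
\begin{align}\label{:20a}
\muone_N(dx\,dY)=M_Y(x)\,dx\,\nu_N(dY).
\end{align}

Let $p_k=\sum_{x\in X}\mathsf e(x)^k$. We use the following consequence of a result of Jiang and Matsumoto.

\begin{lemma}[{\cite[Theorem 1]{j-m}}]\label{l:21}
$E_{\mu_N}[|p_k|^2]\le Ck$ for $1\le k\le N/2$.
\end{lemma}

Let $\hat\varphi(\xi)=\int\varphi(x)e^{-i\xi x}dx$ and $u(x)=(1+x^2)^{-1}$. We fix an even Schwartz function $\kappa\ge0$ such that $\int\kappa\,dx=1$ and $\hat\kappa$ is supported in $[-1,1]$.

\begin{lemma}\label{l:22}
\thetag{1} Let $\varphi$ be continuous with $\varphi/u$ bounded and $\hat\varphi$ supported in $[-1,1]$. Then $\Var_\mu\lin\varphi X\le C\int|\xi||\hat\varphi(\xi)|^2d\xi$, where $C$ depends only on $\beta$.
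\\\thetag{2} $E_{\mu_N}[X(I)^2]\le C(1+|I|)^2$ for every interval $I$.
\\\thetag{3} For $R\ge1$ and every event $A$,
\begin{align*}
E_\mu[1_A\lin{u(\cdot/R)}X]\le CR\,\mu(A)+C\mu(A)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\varphi^N=\sum_{n\in\mathbb Z}\varphi(\cdot+nN)$. By Poisson summation,
\begin{align}\label{:22a}
\lin{\varphi^N}X-E\lin{\varphi^N}X=\frac1N\sum_{k\ne0}\hat\varphi(2\pi k/N)\,p_k .
\end{align}
The $p_k$ are orthogonal by rotation invariance, and only $|k|\le N/2\pi$ contribute. Hence, Lemma \ref{l:21} bounds the variance under $\mu_N$ by
\begin{align*}
CN^{-2}\sum_k|k||\hat\varphi(2\pi k/N)|^2 .
\end{align*}
The part of $\varphi$ outside $[-L,L]$ contributes at most $\int_{|x|>L}|\varphi|dx$ in $L^1$, uniformly in $N$. Thus, $\lin{\varphi^N}X$ converges in law to $\lin\varphi X$ under $\mu$, and Fatou's lemma gives \thetag{1}.

Now take $\varphi=(\kappa*u)(\cdot/R)$, which is comparable to $u(\cdot/R)$. Its linear statistic has mean $\pi R$ and, by \thetag{1}, variance bounded in $R$. This gives \thetag{3}. For $R=1$, the bound under $\mu_N$ gives \thetag{2} for unit intervals, and hence for all intervals.
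\end{proof}

Let $F(x,Y)$ be bounded and continuous, and vanish for $x$ outside a compact set. Then $X\mapsto\sum_{x\in X}F(x,X-\delta_x)$ is continuous. By Lemma \ref{l:22} \thetag{2}, it is uniformly integrable. Hence,
\begin{align}\label{:23a}
\lim_{N\to\infty}\int F\,d\muone_N=\int F\,d\muone .
\end{align}

\section{Delocalization of a deleted particle}\label{s:3}

Let $n=N-1$. Let $\alpha_0,\dots,\alpha_{n-1}$ be independent, rotation-invariant complex random variables. We assume that $|\alpha_j|^2$ has the law $\mathrm{Beta}(1,\beta(j+1)/2)$ for $j\le n-2$, and that $|\alpha_{n-1}|=1$. Starting from $\Phi_0=\Phi_0^*=1$, we set
\begin{align*}
\Phi_{j+1}(z)=z\Phi_j(z)-\overline{\alpha_j}\Phi_j^*(z),\qquad
\Phi_{j+1}^*(z)=\Phi_j^*(z)-\alpha_jz\Phi_j(z).
\end{align*}
We quote the following representation; see also \cite{cmn}.

\begin{lemma}[\cite{k-n,ks}]\label{l:31}
The polynomial $\Phi_n^*$ has the law of $P_Y$ under $\nu_N$.
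\end{lemma}

We identify $P_Y$ with $\Phi^*_n$ and denote the underlying probability by $\mathbb P$. For $z=\mathsf e(x)$, let $\gamma_j(x)=\alpha_jz\Phi_j(z)/\Phi_j^*(z)$. Recall that $|\Phi_j|=|\Phi_j^*|$ on the unit circle. Hence, for each fixed $x$, the $\gamma_j(x)$ are independent and have the same laws as the $\alpha_j$. With $m_j=\mathbb E|1-\alpha_j|^\beta$, we have $M=U_kV_k$, where
\begin{align*}
U_k(x)=\prod_{j<k}\frac{|1-\gamma_j(x)|^\beta}{m_j},\qquad
V_k(x)=\prod_{k\le j<n}\frac{|1-\gamma_j(x)|^\beta}{m_j}.
\end{align*}
The substitution $\alpha_j\mapsto e^{i(j+1)t}\alpha_j$ rotates all the $\Phi_j^*$ by the angle $t$. Thus, the joint law of these random functions is invariant under shifts of $x$.

Let $b=\beta(j+1)/2$ and $1\le j\le n-2$. Gauss's hypergeometric sum and Stirling's formula give
\begin{align}\label{:30a}
\mathbb E|1-\alpha_j|^s=\frac{\Gamma(b+1)\Gamma(b+1+s)}{\Gamma(b+1+s/2)^2}
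=\exp\Big\{\frac{s^2}{2\beta j}+O(j^{-2})\Big\},
\end{align}
locally uniformly in $\{\mathrm{Re}\,s\ge0\}$. In particular,
\begin{align}\label{:30b}
Z_N=\prod_{j<n}m_j\le CN^{\beta/2}.
\end{align}
Let $\mathbb P_x=M(x)\mathbb P$. This is the law of the remaining particles when the deleted particle was at $x$.

\begin{lemma}\label{l:32}
Let $\beta\le2$ and $K>0$. Then
\begin{align*}
\lim_{R\to\infty}\limsup_{N\to\infty}\mathbb P_0\big(M([-R,R])\le KM(0)\big)=0 .
\end{align*}
\end{lemma}

\begin{proof}
Let $R\ge e$, $k=\lfloor N/R\rfloor$, and $I=[0,R]$, with $N$ large. We first show that
\begin{align}\label{:32a}
\mathbb E\big[\sup_IU_k\big]\le C .
\end{align}
We have $U_k(x)=|\Phi_k^*(\mathsf e(x))|^\beta/\mathbb E|\Phi_k^*(1)|^\beta$, and the arc $\mathsf e(I)$ has length at most $2\pi/k$. Its $1/k$-neighborhood $O$ has area at most $C/k^2$. By subharmonicity,
\begin{align*}
\sup_{\mathsf e(I)}|\Phi_k^*|^\beta\le \frac{k^2}\pi\int_O|\Phi_k^*(z)|^\beta\,d^2z .
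\end{align*}
By rotation invariance, $\mathbb E|\Phi_k^*(z)|^\beta$ is the expectation of a circular mean. The circular means of $|\Phi_k^*|^\beta$ and $|\Phi_k|^\beta$ increase with the radius, and $|\Phi_k^*(z)|=|z|^k|\Phi_k(1/\bar z)|$. Hence,
\begin{align*}
\mathbb E|\Phi_k^*(z)|^\beta\le(1+1/k)^{k\beta}\,\mathbb E|\Phi_k^*(1)|^\beta\quad\text{for }z\in O,
\end{align*}
which proves Eq.\,\eqref{:32a}.

For $\tau>0$, let
\begin{align*}
G_x=\{M([x-R,x+R])\le KM(x),\ V_k(x)\le\tau\}.
\end{align*}
The probability $\mathbb P_x(G_x)$ does not depend on $x$. If $G_x$ occurs for some $x\in I$, then $M(I)\le K\tau\sup_IU_k$. Hence, $\int_IM(x)1_{G_x}dx\le K\tau\sup_IU_k$ always. Taking expectations, we obtain
\begin{align}\label{:32b}
\mathbb P_0(G_0)\le CK\tau/R .
\end{align}

Let $k_l=\lfloor Ne^{-l}\rfloor$ and $\epsilon>0$. We apply Eq.\,\eqref{:32b} with $R=e^l$ and $\tau=\epsilon e^l/l^2$ for $l=1,\dots,J$. Summing over $l$, we deduce
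\begin{align}\label{:32c}
\mathbb P_0\big(M([-e^J,e^J])\le KM(0)\big)
\le CK\epsilon+\mathbb P_0\big(V_{k_l}(0)>\epsilon e^l/l^2\text{ for all }l\le J\big).
\end{align}
Under $\mathbb P_0$, the variables $\zeta_j=\log(|1-\gamma_j(0)|^\beta/m_j)$ are still independent. The law of $\zeta_{n-1}$ does not depend on $N$. By Eq.\,\eqref{:30a}, for fixed $t\in\R$ and $1\le j\le n-2$,
\begin{align*}
\mathbb E_0[e^{it\zeta_j}]=\exp\Big\{\frac\beta{2j}(it-t^2)+O(j^{-2})\Big\}.
\end{align*}
Hence, as $N\to\infty$, the vector $(\log V_{k_l}(0))_{l\le J}$ converges in law to
\begin{align*}
(B_{\beta l}+\beta l/2+\zeta)_{l\le J}.
\end{align*}
Here, $B$ is a standard Brownian motion and $\zeta$ is an independent, finite random variable. Because $\beta\le2$, the upper limit of the last probability in Eq.\,\eqref{:32c} is at most the probability that
\begin{align*}
B_{\beta l}+2\log l\ge\log\epsilon-\zeta\quad\text{for all }l\le J .
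\end{align*}
By the law of the iterated logarithm, this tends to zero as $J\to\infty$. The event in the lemma decreases with $R$, so letting $\epsilon\to0$ completes the proof.
\end{proof}

\begin{lemma}\label{l:33}
Let $\beta\le2$ and let $W$ be a bounded interval. Then
\begin{align*}
\epsilon_L:=\limsup_{N\to\infty}E_{\nu_N}\Big[\frac{M(W)^2}{M([-L,L])}\Big]\to0\quad\text{as }L\to\infty .
\end{align*}
\end{lemma}

\begin{proof}
Let $A=[-L,L]$ contain the $R$-neighborhood of $W$. The expectation equals $\int_W\mathbb E_x[M(W)/M(A)]dx$. For $x\in W$,
\begin{align*}
\frac{M(W)}{M(A)}\le\frac{M(W)}{KM(x)}+1_{\{M([x-R,x+R])\le KM(x)\}} .
\end{align*}
Note that $\mathbb E_x[M(W)/M(x)]=\mathbb E[M(W)]=|W|$. Hence, Lemma \ref{l:32} gives $\limsup_L\epsilon_L\le|W|^2/K$ for every $K$.
\end{proof}

\section{Proof of Theorem \ref{l:11} for $\beta\le2$}\label{s:4}

A sum of closable forms is closable, so we treat $\Eb$ and $\Ed$ separately. We use the test functions
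\begin{align}\label{:40a}
\psi(x,Y)=\varphi(x)g(Y+\delta_x),\qquad\varphi\in C_0^\infty(\R),\ g\in\di .
\end{align}
By the monotone class theorem, their span is dense in $L^2(\muone)$. Let $W$ be a bounded interval containing the support of $\varphi$.

\begin{lemma}\label{l:41}
If $\beta\le2$, then $(\Eb,\di)$ is closable.
\end{lemma}

\begin{proof}
Let $A=[-L,L]\supset W$ and $N>2L$. We set
\begin{align*}
\bar\psi(x,Y)=\frac{1_A(x)}{M_Y(A)}\int\psi(y,Y)M_Y(y)\,dy,\qquad\psi'=\psi-\bar\psi .
\end{align*}
Then $\int\psi'(x,Y)M_Y(x)dx=0$ for each $Y$. By Eq.\,\eqref{:20a}, the term $f(Y)$ in $Df$ disappears when integrated against $\psi'$. That is,
\begin{align*}
\int Df\,\psi'\,d\muone_N=E_{\mu_N}\Big[f(X)\sum_{x\in X}\psi'(x,X-\delta_x)\Big].
\end{align*}
The sum is bounded in absolute value by $2\|\psi\|_\infty X(A)$. Moreover,
\begin{align*}
\int\bar\psi^2\,d\muone_N\le\|\psi\|_\infty^2\,E_{\nu_N}[M(W)^2/M(A)] .
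\end{align*}
We apply the Schwarz inequality to both parts and let $N\to\infty$. Using Lemma \ref{l:22} \thetag{2} and Eq.\,\eqref{:23a}, we obtain, for all $f\in\di$,
\begin{align}\label{:41a}
\Big|\int Df\,\psi\,d\muone\Big|\le C_{\psi,L}\|f\|_{L^2(\mu)}+\|\psi\|_\infty\,\epsilon_L^{1/2}\,\|Df\|_{L^2(\muone)} .
\end{align}
Suppose that $f_n\to0$ in $L^2(\mu)$ and $Df_n\to H$ in $L^2(\muone)$. We let $n\to\infty$ in Eq.\,\eqref{:41a}, and then $L\to\infty$. Lemma \ref{l:33} yields $\int H\psi\,d\muone=0$ for all $\psi$ in Eq.\,\eqref{:40a}. Hence, $H=0$.
\end{proof}

The closability of $\Ed$ is known in the settings cited in Section \ref{s:1}. We include a short proof for the domain $\di$.

\begin{lemma}\label{l:42}
$(\Ed,\di)$ is closable for every $\beta>0$.
\end{lemma}

\begin{proof}
Let $N$ be large and $\partial_\varphi=\sum_i\varphi(x_i)\partial_{x_i}$. Moving all the particles along the flow of $\varphi$ and changing variables, we have $E_{\mu_N}[\partial_\varphi F]=-E_{\mu_N}[FS_\varphi]$ for smooth $F$, where
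\begin{align*}
S_\varphi=\sum_i\varphi'(x_i)+\frac{\beta\pi}N\sum_{i<j}(\varphi(x_i)-\varphi(x_j))\cot\frac{\pi(x_i-x_j)}N .
\end{align*}
This function is smooth. We take $F=S_\varphi$ and use $E_{\mu_N}[S_{\varphi\varphi'}]=0$ to get
\begin{align*}
E_{\mu_N}[S_\varphi^2]=E_{\mu_N}\Big[\sum_i\varphi'(x_i)^2+\frac{\beta\pi^2}{N^2}\sum_{i<j}\frac{(\varphi(x_i)-\varphi(x_j))^2}{\sin^2(\pi(x_i-x_j)/N)}\Big].
\end{align*}
The expression in brackets is at most $CX(W)\lin uX$. Its expectation is bounded in $N$ by Lemma \ref{l:22} \thetag{2}. For $\psi$ as in Eq.\,\eqref{:40a},
\begin{align*}
\int\nabla f\,\psi\,d\muone_N=E_{\mu_N}[g\,\partial_\varphi f]=-E_{\mu_N}[f(\partial_\varphi g+gS_\varphi)] .
\end{align*}
Letting $N\to\infty$, we deduce $|\int\nabla f\,\psi\,d\muone|\le C_\psi\|f\|_{L^2(\mu)}$, which implies closability.
\end{proof}

\section{Proof of Theorem \ref{l:11} for $\beta>2$}\label{s:5}

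In this section, $\theta=\beta/2>1$. For $R\ge e$, let $\kappa_R=R^{-1}\kappa(\cdot/R)$ and
\begin{align*}
w_R(x)=\int\kappa(y)\log|x-y|\,dy-\int\kappa_R(y)\log|x-y+iR|\,dy .
\end{align*}
Thus, $w_R(x)=\ell_0(x)-\ell_1(x/R)-\log R$, where $\ell_a=\kappa*\log|\cdot+ia|$. Both $\ell_0$ and $\ell_1$ are smooth. Because $\kappa$ is even, $\ell_a(x)=\log|x|+O(x^{-2})$ and $\ell_a'(x)=O(|x|^{-1})$ at infinity. Hence, there is a constant $C_1$ such that
\begin{align}\label{:50a}
&|w_R(x)|\le C_1R^2/x^2\quad(|x|\ge R),\qquad w_R(x)\le-\log R+C_1\quad(|x|\le1),\\
\notag&|w_R'(x)|\le C_1/(1+|x|)\quad(x\in\R).
\end{align}
The Fourier transform is
\begin{align}\label{:50b}
\hat w_R(\xi)=-\pi\,\frac{\hat\kappa(\xi)-\hat\kappa(R\xi)e^{-R|\xi|}}{|\xi|},\qquad\hat w_R(0)=-\pi R .
\end{align}
Let $Q_R(X)=\lin{w_R}X+\pi R$, which has mean zero. By Eq.\,\eqref{:50a}, deleting a particle from $[0,1]$ increases $Q_R$ by at least $\log R-C_1$. We now estimate how rarely such a large value occurs under $\mu$.

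\begin{lemma}\label{l:51}
$\Var_\mu Q_R\le C\log R$ and $E_\mu[e^{\beta Q_R}]\le CR^{\theta}$.
\end{lemma}

\begin{proof}
Because $|\hat w_R(\xi)|\le C\min\{R,|\xi|^{-1}\}$, the first claim follows from Lemma \ref{l:22} \thetag{1}.

Let $N\ge R$, $\delta=R/N$, and $r=e^{-2\pi\delta}$. Let $Q_R^N$ be the centered linear statistic of the periodization of $w_R$ under $\nu_N$. As in Lemma \ref{l:22}, it converges in law to $Q_R$. We compare Eqs.\,\eqref{:22a} and \eqref{:50b} with the Fourier series of $\log|P_Y|$ and find
\begin{align*}
Q_R^N=\int\kappa(y)\log|P_Y(\mathsf e(y))|\,dy-\int\kappa_R(y)\log|P_Y(r\mathsf e(y))|\,dy .
\end{align*}
Let $\chi$ be the periodization of $\kappa*\kappa_R$. Jensen's inequality, rotation invariance, and Eq.\,\eqref{:20a} give
\begin{align}\notag
E_{\nu_N}[e^{\beta Q_R^N}]&\le\int_{-N/2}^{N/2}\chi(y)\,E_{\nu_N}\big[|P_Y(\mathsf e(y))|^\beta|P_Y(r)|^{-\beta}\big]dy\\
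\label{:51a}&=Z_N\,E_{\mu_N}\Big[|P_X(r)|^{-\beta}\sum_{y\in X}\chi(y)|1-r\mathsf e(y)|^\beta\Big].
\end{align}
For $|y|\le N/2$, the quantity $|1-r\mathsf e(y)|$ is comparable to $\delta(1+|y|/R)$, and $\chi(y)\le CR^{-1}(1+|y|/R)^{-\beta-2}$. Hence,
\begin{align}\label{:51b}
\chi(y)|1-r\mathsf e(y)|^\beta\le\frac{C\delta^\beta}N\,\Pi(y),\qquad\Pi(y)=\frac{1-r^2}{|1-r\mathsf e(y)|^2}.
\end{align}
Note that $\sum_{y\in X}\Pi(y)=N-2r\partial_r\log|P_X(r)|$. With $G(r)=E_{\mu_N}[|P_X(r)|^{-\beta}]$, we thus have
\begin{align}\label{:51c}
E_{\mu_N}\Big[|P_X(r)|^{-\beta}\sum_{y\in X}\Pi(y)\Big]=NG(r)+\frac2\beta\,rG'(r).
\end{align}

The function $P_X(r)^{-\theta}$ is the generating function of the one-row Jack polynomials. Their norms under $\mu_N$ are known \cite[Section VI.10]{mac}; see also \cite[Section 4.1]{j-m}. In terms of rising factorials, they give
\begin{align*}
G(r)=\sum_{k\ge0}c_kr^{2k},\qquad
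c_k=\frac{(\theta)_k}{k!}\,\frac{(N\theta)_k}{(N\theta-\theta+1)_k}.
\end{align*}
By Stirling's formula, $c_k\le C(k+1)^{\theta-1}(1+k/N)^{\theta-1}$. Because $1/N\le\delta$, the right-hand side of Eq.\,\eqref{:51c} is at most
\begin{align*}
CN\sum_{k\ge0}(k+1)^{\theta-1}(1+k\delta)^\theta e^{-4\pi k\delta}\le CN\delta^{-\theta}.
\end{align*}
Combining this with Eqs.\,\eqref{:30b}, \eqref{:51a}, and \eqref{:51b}, we obtain
\begin{align*}
E_{\nu_N}[e^{\beta Q_R^N}]\le CN^\theta\delta^{\beta-\theta}=CR^\theta .
\end{align*}
Fatou's lemma completes the proof.
\end{proof}

\noindent{\em Proof of Theorem \ref{l:11} for $\beta>2$.}
Because $\beta>2$, we can choose $0<c<1$ and $q>1$ such that
\begin{align*}
\lambda:=\beta(c-1/2)>q .
\end{align*}
Let $R_j=\exp(q^j)$, so that $R_{j+1}=R_j^q$. Let $h$ be smooth, with $0\le h\le1$, $h=0$ on $(-\infty,0]$, and $h=1$ on $[1,\infty)$. For an integer $j_0\ge1$ to be fixed below and $n>j_0$, we set
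\begin{align*}
f_n=\prod_{j=j_0}^nh(Q_{R_j}-c\log R_j).
\end{align*}
Let $\mathcal G$ be the closure of $\{(f,Df,\nabla f)\,;\,f\in\di\}$ in $L^2(\mu)\times L^2(\muone)^2$. We have $w_R\in L^1\cap L^2$ and $w_R'\in L^2$. Cutting off the $w_{R_j}$ at large $|x|$ and using dominated convergence, we see that $(f_n,Df_n,\nabla f_n)\in\mathcal G$.

Let $A_j=\{Q_{R_j}\ge c\log R_j-C_1\}$. By Lemma \ref{l:51},
\begin{align}\label{:52a}
\mu(A_j)\le CR_j^{-\lambda}.
\end{align}
Since $f_n\le1_{A_n}$, we have $f_n\to0$ in $L^2(\mu)$. Next, Eq.\,\eqref{:50a} and Lemma \ref{l:22} \thetag{3} give
\begin{align*}
\int|\nabla f_n|^2d\muone\le Cn^2E_\mu[1_{A_n}\lin uX]\le Cn^2R_n^{-\lambda/2}\to0 .
\end{align*}

We now bound $Df_n$. Let $x\in X$ and $|x|>R_j$, where $j_0\le j\le n$. If $X\notin A_j$, then $f_n(X)=f_n(X-\delta_x)=0$ by Eq.\,\eqref{:50a}. If $|x|>R_n$, we also have
\begin{align*}
|f_n(X)-f_n(X-\delta_x)|\le C\sum_{j\le n}R_j^2/x^2\le CR_n^2/x^2 .
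\end{align*}
We divide the particles according to the scale of $|x|$. From Lemma \ref{l:22} \thetag{3} and Eq.\,\eqref{:52a}, we deduce
\begin{align*}
\int|Df_n|^2d\muone
&\le2R_{j_0}+C\sum_{j=j_0}^nE_\mu[1_{A_j}\lin{u(\cdot/R_{j+1})}X]\\
&\le2R_{j_0}+C\sum_{j\ge j_0}\big(R_j^{q-\lambda}+R_j^{-\lambda/2}\big)<\infty .
\end{align*}
Thus, a subsequence of $Df_n$ converges weakly to some $H$. As $\mathcal G$ is weakly closed, $(0,H,0)\in\mathcal G$.

It remains to show that $H\ne0$. Let
\begin{align*}
B=\{Q_{R_j}\ge-(1-c)\log R_j+C_1+1\text{ for all }j\ge j_0\}.
\end{align*}
By Lemma \ref{l:51} and Chebyshev's inequality, $\mu(B^c)\le C\sum_{j\ge j_0}q^{-j}$ for large $j_0$. We fix $j_0$ such that $E_\mu[1_BX([0,1])]\ge1/2$. If $X\in B$ and $x\in X\cap[0,1]$, then $f_n(X-\delta_x)=1$ by Eq.\,\eqref{:50a}. Hence,
\begin{align*}
-\int1_{[0,1]}(x)\,Df_n\,d\muone\ge E_\mu[(1_B-f_n)X([0,1])]\ge\frac12-C\|f_n\|_{L^2(\mu)} .
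\end{align*}
Therefore, $H\ne0$. It follows that there is an $\E$-Cauchy sequence in $\di$ that tends to zero in $L^2(\mu)$, while its energy tends to $\|H\|^2>0$. Thus, $(\E,\di)$ is not closable for any $\sigma\ge0$.
\qed

\section{Proof of Theorem \ref{l:12}}\label{s:6}

Let $\pi$ be a strictly positive probability on the $N$-point subsets of a finite set, and let $g_\pi(v)=\sum_S\pi(S)\prod_{x\in S}v_x$ be its generating polynomial. We quote the following combination of \cite[Theorems 2.25 and 2.30]{b-h} and \cite[Lemma 11]{cgm}.

\begin{lemma}[\cite{b-h,cgm}]\label{l:61}
Suppose that the Hessian of every partial derivative of $g_\pi$ of order $N-2$ has at most one positive eigenvalue. Let $X$ have law $\pi$, and let $Y$ be obtained from $X$ by deleting a uniformly chosen point. Then, for all $f>0$,
\begin{align*}
\Ent\big(E[f(X)\,|\,Y]\big)\le(1-1/N)\,\Ent(f(X)).
\end{align*}
\end{lemma}

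\begin{lemma}\label{l:62}
Let $\beta\le2$. Then $\Var_\mu f\le\Eb(f,f)$ for $f\in\di$. If $\inf f>0$ in addition, then $\Ent_\mu f\le\Eb(f,\log f)$.
\end{lemma}

\begin{proof}
Let $\omega$ be a finitely supported measure on $\C$ with at least $N$ atoms. Let $\pi(\{z_1,\dots,z_N\})$ be proportional to $\prod_{i<j}|z_i-z_j|^\beta\prod_i\omega(\{z_i\})$. Each Hessian in Lemma \ref{l:61} has entries $a_xa_y|x-y|^\beta$ with $a_x\ge0$. By Schoenberg's theorem \cite{sch}, the kernel $|x-y|^\beta$ is negative semi-definite on vectors with sum zero when $\beta\le2$. Hence, Lemma \ref{l:61} applies.

By the chain rule for entropy, we obtain $\Ent f\le N\,E[\Ent(f(X)\,|\,Y)]$. Let $\Psi(a,b)=a\log(a/b)-a+b$. The entropy of a positive random variable $F$ is the minimum of $E[\Psi(F,b)]$ over constants $b>0$. Taking $b=f(Y)$, we deduce
\begin{align}\label{:62a}
\Ent f\le E\Big[\sum_{x\in X}\Psi(f(X),f(X-\delta_x))\Big].
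\end{align}
We approximate arc length on the unit circle by such measures $\omega$. This gives Eq.\,\eqref{:62a} under $\mu_N$ for $f\in\di$ with $\inf f>0$ and $N$ large. By Eq.\,\eqref{:23a}, it also holds under $\mu$.

Because $\Psi(a,b)\le(a-b)\log(a/b)$, we obtain the second claim. The first follows by applying Eq.\,\eqref{:62a} to $1+\epsilon f$ and letting $\epsilon\to0$.
\end{proof}

\noindent{\em Proof of Theorem \ref{l:12}.}
The inequality $\Var_\mu f\le\E(f,f)$ extends from $\di$ to $\dom$, and the decay of the variance follows from the spectral theorem.

Let $\sigma=0$ and $f=\lin\varphi X$, where $0\ne\varphi\in C_0^\infty((0,\epsilon))$ and $\varphi\ge0$. By truncation, $f\in\dom$ and $\E(f,f)=\int\varphi^2dx$. Moreover,
\begin{align*}
\Var_\mu f\ge\int\varphi^2dx-\Big(\int\varphi\,dx\Big)^2\ge(1-\epsilon)\int\varphi^2dx .
\end{align*}
Hence, the gap is one. This proves \thetag{1}.

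Composition with a smooth contraction preserves $\di$ and decreases $\E$, so $(\E,\dom)$ is a Dirichlet form. Let $f\in\dom$ satisfy $0<a\le f\le b$. By \cite[Theorem 1.4.2]{fot}, there are $f_n\in\di$ with $a/2\le f_n\le2b$ such that $f_n\to f$ strongly in $\dom$. Then $\log f_n\to\log f$ weakly in $\dom$. Because $\Ed(f_n,\log f_n)\ge0$, Lemma \ref{l:62} yields $\Ent_\mu f\le\E(f,\log f)$.

Now let $f$ be any measurable function with $a\le f\le b$. For $t>0$,
\begin{align*}
\frac d{dt}\Ent_\mu(T(t)f)=-\E(T(t)f,\log T(t)f)\le-\Ent_\mu(T(t)f).
\end{align*}
This gives \thetag{2} for such $f$. For bounded $f\ge0$, we apply it to $f+\epsilon$ and let $\epsilon\to0$.
\qed

\section{Proof of Theorem \ref{l:13}}\label{s:7}

\begin{lemma}\label{l:71}
$(\E,\dom)$ is quasi-regular on $\sS$.
\end{lemma}

\begin{proof}
The functions in $\di$ are continuous and dense in $\dom$, and countably many of them separate the points of $\sS$. It remains to find a nest of compact sets \cite[Chapter IV]{m-r}.

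Let $\varphi_k\in C_0^\infty$ take values in $[0,1]$, equal one on $\{|x|\le k\}$, vanish outside $\{|x|\le k+1\}$, and have derivatives bounded uniformly in $k$. With $h$ as in Section \ref{s:5}, we set
\begin{align*}
v_{k,m}(X)=h(4^{-k-m}\lin{\varphi_k}X-1).
\end{align*}
By Markov's inequality and the Lipschitz continuity of $h$,
\begin{align*}
\|v_{k,m}\|_{L^2(\mu)}^2+\E(v_{k,m},v_{k,m})\le Ck^24^{-k-m}.
\end{align*}
Hence, $\sum_{k\ge1}v_{k,m}\to0$ in $\dom$ as $m\to\infty$. This sum is at least one outside the compact set
\begin{align*}
K_m=\{X\,;\,\lin{\varphi_k}X\le2\cdot4^{k+m}\text{ for all }k\ge1\}.
\end{align*}
Thus, the capacity of $K_m^c$ tends to zero.
\end{proof}

\noindent{\em Proof of Theorem \ref{l:13}.}
By Lemma \ref{l:71} and \cite[Theorem IV.3.5]{m-r}, there is an associated $\mu$-symmetric process. Because $1\in\dom$ and $\E(1,1)=0$, it is conservative and has c\`adl\`ag paths in $\sS$. By the Markov property and Theorem \ref{l:12} \thetag{1}, events depending on time intervals at distance $t$ have covariance at most $e^{-t}$ in absolute value. This proves \thetag{1}.

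Let $\mathcal J$ be the measure on $\sS\times\sS$ for which $2t\int F\,d\mathcal J$ is the right-hand side of Eq.\,\eqref{:13a}. For $f\in\di$,
\begin{align}\label{:72a}
\E(f,f)=\sigma\Ed(f,f)+\int(f(X)-f(X'))^2\,\mathcal J(dX\,dX').
\end{align}
We pass to the regular representation of $(\E,\dom)$ generated by a countable subfamily of $\di$ that is dense in $\dom$ and separates points \cite[Theorem 1.4.3]{c-f}. The form $\Ed$ is strongly local on the corresponding core. Hence, Eq.\,\eqref{:72a} is the Beurling--Deny decomposition, which is unique \cite[Theorem 3.2.1]{fot}, and $\mathcal J$ is the jumping measure. The L\'evy system formula \cite[Theorem 5.3.1]{fot} now gives \thetag{2}.

By number rigidity \cite{ghosh,c-n}, there are Borel functions $n_k$ such that
\begin{align*}
\sS_0=\big\{X\,;\,X(\{|x|\le k\})=n_k(X|_{\{|x|>k\}})\text{ for all }k\ge1\big\}
\end{align*}
has $\mu$-measure one. If $Y+\delta_x\in\sS_0$, then $Y\notin\sS_0$, as we see by taking $k>|x|$. Thus, $Y\notin\sS_0$ for $\muone$-a.e.\ $(x,Y)$. By \thetag{2}, almost surely $\XX_{s-}\notin\sS_0$ at every birth time $s$. On the other hand, stationarity and Fubini's theorem give $\XX_{s-}=\XX_s\in\sS_0$ for a.e.\ $s$. This proves \thetag{3}.
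\qed

\section{Proof of Theorem \ref{l:14}}\label{s:8}

Let $\mu$ now be the Ginibre random point field with intensity $1/\pi$, and let $\mu_0$ be its reduced Palm measure at the origin. We quote two results from H.~Osada and Shirai \cite{o-s}; the second is a form of Kostlan's theorem.

\begin{lemma}[\cite{o-s}]\label{l:81}
\thetag{1} $\muone(dx\,dY)=M_Y(x)\,dx\,\mu_0(dY)$, where $dx$ is the area measure and
\begin{align*}
M_Y(x)=\frac{e^{-|x|^2}}\pi\lim_{r\to\infty}\prod_{y\in Y,\ |y|<b_r}|1-x/y|^2 .
\end{align*}
Here, $b_r\uparrow\infty$ is a deterministic sequence, and the convergence is locally uniform in $x$ for $\mu_0$-a.s.\ $Y$.
\\\thetag{2} Under $\mu_0$, the set $\{|y|^2\,;\,y\in Y\}$ has the law of $\{\Gamma_k\}_{k\ge2}$, where the $\Gamma_k$ are independent gamma variables with shape $k$ and scale one.
\end{lemma}

\begin{lemma}\label{l:82}
$M_Y(\C)=\infty$ for $\mu_0$-a.s.\ $Y$.
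\end{lemma}

\begin{proof}
We apply Jensen's inequality and Jensen's formula to the finite products on the circle $|x|^2=s$, and pass to the limit. This gives
\begin{align*}
M_Y(\C)\ge\Lambda:=\int_0^\infty e^{S(s)}ds,\qquad S(s)=\sum_{k\ge2}\log^+(s/\Gamma_k)-s .
\end{align*}
The set $\{\Gamma_k\}_{k\ge2}$ has intensity $1-e^{-t}$. Hence, for $s\ge1$,
\begin{align*}
E[S(s)]=-\int_0^s\log(s/t)e^{-t}dt\ge-\log s-1 .
\end{align*}
Let $J_n=n^{-1}\int_n^{2n}S(s)ds$. By Jensen's inequality again,
\begin{align*}
\Lambda\ge ne^{J_n}\ge(2e)^{-1}e^{J_n-E[J_n]} .
\end{align*}

Up to a constant, $J_n$ is the sum of the independent variables $h_n(\Gamma_k)$, where $h_n(t)=n^{-1}\int_n^{2n}\log^+(s/t)ds$. This is a $1$-Lipschitz function of $\log t$. Therefore, the centered absolute third moments are at most $Ck^{-3/2}$, and their sum is bounded in $n$. For fixed $k$, we have $\Var\,h_n(\Gamma_k)\to\Var\log\Gamma_k\ge1/k$ as $n\to\infty$, so $\Var J_n\to\infty$. By Lyapunov's central limit theorem, the probability that $J_n-E[J_n]>K$ tends to $1/2$ for every $K$. Thus, $\Lambda=\infty$ with probability at least $1/2$.

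Changing finitely many $\Gamma_k$ changes $S$ by a bounded function. Hence, Kolmogorov's zero-one law completes the proof.
\end{proof}

\noindent{\em Proof of Theorem \ref{l:14}.}
We repeat the proof of Lemma \ref{l:41} directly in infinite volume, using Lemma \ref{l:81} \thetag{1} in place of Eq.\,\eqref{:20a}. We obtain Eq.\,\eqref{:41a} with
\begin{align*}
\epsilon_L=E_{\mu_0}\big[M(W)^2/M(\{|x|\le L\})\big].
\end{align*}
The integrand is at most $M(W)$, which is integrable. By Lemma \ref{l:82} and dominated convergence, $\epsilon_L\to0$. Hence, $\Eb$ is closable.

In the proof of Lemma \ref{l:62}, we take $\beta=2$ and approximate $e^{-|z|^2}dz$ by the measures $\omega$, with convergence of all moments. This gives Eq.\,\eqref{:62a} for the finite Ginibre ensembles. They converge weakly to $\mu$, and their $k$-point correlation functions are at most $\pi^{-k}$, so Eq.\,\eqref{:23a} holds for them as well. The remaining arguments of Sections \ref{s:6} and \ref{s:7} apply with disks in place of intervals and with the number rigidity proved in \cite{g-p}.
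\qed

\end{document}
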